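# Exact line spectrum of the interconversion currents in an atom-molecule Bose-Einstein condensate model

Claude

*Autonomous unpublished manuscript*

**Abstract.** I solve the Heisenberg equations of the interconversion currents of the two-mode atom-molecule condensate in terms of its stationary states, for every number of atoms and with the scattering terms included. In explicit regions of the parameters I prove that every Bohr frequency occurs with a positive amplitude, and that the amplitudes are ratios of hyperbolic sines controlled by two spectral determinants. For large condensates this gives Landau's exponential law with matching upper and lower bounds, even for levels on opposite sides of the separatrix.

## 1 Introduction

Molecules have been produced from atomic Bose-Einstein condensates by Raman transitions [1] and near Feshbach resonances [2,3]. The basic model of their coherent interconversion with the atoms is ($\hbar=1$, $\Omega\neq0$)

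$$H=U_aN_a^2+U_bN_b^2+U_{ab}N_aN_b+\mu_aN_a+\mu_bN_b-\Omega(a^\dagger a^\dagger b+b^\dagger aa).\tag{1.1}$$

Here $a$ and $b$ annihilate an atom and a molecule, $N_a=a^\dagger a$ and $N_b=b^\dagger b$. The $U$'s describe scattering and the $\mu$'s are external potentials. The number $N=N_a+2N_b$ is conserved.

Santos Filho [4] studied the currents

$$\mathcal I=\tfrac14(N_a-2N_b),\qquad L_+=\mathcal T+i\mathcal J=\tfrac12a^\dagger a^\dagger b,\qquad L_-=\mathcal T-i\mathcal J=L_+^\dagger .$$

Up to a function of $N$, the Hamiltonian is $H=\alpha\mathcal I^2+\zeta\mathcal I-4\Omega\mathcal T$, where

$$\alpha=4U_a+U_b-2U_{ab},\qquad \zeta=(2U_a-\tfrac12U_b)N+2\mu_a-\mu_b .$$

That paper derives nonlinear second-order operator equations for the currents and leaves them unsolved.

The Bethe ansatz gives the stationary states of such models and expresses form factors through determinants whose size grows with $N$ [5,6]. The time evolution of this and closely related models has been studied by mean-field, numerical and asymptotic methods [7–11]. A linear sweep without scattering is exactly solvable [12]. At high frequencies, commutator estimates give exponential upper bounds on matrix elements with a rate that is not sharp [13], and Landau's complex-time argument [14] predicts the true rate. I know of no earlier proof for (1.1) of which frequencies occur, or of Landau's rate.

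Write $N=2M+p$ with $M\ge1$ and $p\in\{0,1\}$. Let $K=M-N_b$ be the number of atom pairs, which differs from $\mathcal I$ by a constant. The energies are $E_0<\dots<E_M$, and

$$K(t)=\sum_{m,n}K_{mn}\,e^{i(E_m-E_n)t}\,|E_m\rangle\langle E_n| .\tag{1.2}$$

The problem is to determine the line amplitudes $K_{mn}$. I first reduce them, for all parameters, to quantities attached to single levels. The main results are then the following.

1. If
$$4\Omega^2+\alpha\zeta>\tfrac12(N+1)\alpha^2,\tag{1.3}$$
then (1.2) is an exact quantum counterpart of the Fourier series of an elliptic function (Theorem 1).
2. Under the weaker condition
$$8\Omega^2+\alpha\zeta>(M-2-\tfrac p2)\alpha^2,\tag{1.4}$$
all the $K_{mn}$ are strictly positive. This determines, for almost all such parameters, the largest dissociation reached from any initial state (Theorem 2).
3. In the mean-field limit of (1.3), the amplitudes decay at exactly Landau's rate (Theorem 3).

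Both regions contain every Hamiltonian with $\alpha=0$.

The search for closed forms was suggested by the identities for prolate spheroidal functions [15,16]. The moment functionals used below are those of the theory of Heine–Stieltjes polynomials [17].

Section 2 treats the symmetries and attaches a two-component vector to each level. Section 3 combines these vectors with the currents algebra. Section 4 obtains the dynamics, and Section 5 is a summary.

## 2 Symmetries

The reflection $b\to-b$ reverses $\Omega$ and preserves $K$, so I assume $g=-2\Omega>0$. Put

$$\nu=p+\tfrac12,\qquad \delta=\zeta+\alpha(\tfrac p2-M),\qquad \Delta=g^2+\alpha\delta-\nu\alpha^2 .$$

After dropping a constant,

$$H=\alpha K^2+\delta K+g(L_++L_-).$$

On the Fock states $|k\rangle$, $0\le k\le M$,

$$K|k\rangle=k|k\rangle,\qquad L_+|k\rangle=\ell_k|k+1\rangle,\qquad \ell_k=\sqrt{(k+1)(k+\nu)(M-k)}.$$

Condition (1.3) reads $\Delta>0$. It implies (1.4), which reads $\alpha\delta+2g^2+2\alpha^2>0$. Every point of either region is joined to $\alpha=0$ inside that region: first increase $g$, then send $\alpha$ to zero.

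Identify the sector with the space $V$ of polynomials of degree at most $M$. The monomials are orthogonal, $\|z^k\|^2=(\nu)_k/\binom Mk$ with $(\nu)_k$ the rising factorial, and $|k\rangle=z^k/\|z^k\|$. Then $K=z\partial_z$ and

$$H=\sigma\partial_z^2+\tau\partial_z+gMz,\qquad \sigma=z(g+\alpha z),\qquad \tau=g\nu+(\alpha+\delta)z-gz^2.\tag{2.1}$$

Since $H$ is an irreducible Jacobi matrix, its spectrum is simple. Each eigenpolynomial $P_m$ has degree $M$ and satisfies $P_m(0)\ne0$. I take $P_m$ monic and $|E_m\rangle=P_m/\|P_m\|$. Thus every eigenstate has positive overlap with the all-atom state $|M\rangle$.

The operator $\mathcal Df=\sigma f'+\tau f$ raises degrees by exactly two. Every polynomial can therefore be written uniquely as $Q=\mathcal Df+x_0+x_1z$. Define

$$[Q]=(x_0,x_1),\qquad \Pi_m=[P_m]/P_m(0),$$

and let $\wedge$ denote the determinant of two such vectors.

The identity $QHP-PHQ=\mathcal D(QP'-PQ')$ gives $[P_mP_n]=0$ for $m\ne n$. Expanding $Q$ in the eigenbasis, and fixing the constant by taking $Q=1$, we get

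$$[QP_n]=\langle Q,P_n\rangle\,\Pi_n\qquad(Q\in V\text{ real}).\tag{2.2}$$

From $[\mathcal Dz^j]=0$ we see that $[z^{j+2}]-(j+\nu)[z^j]$ is a multiple of $[z^{j+1}]$. Hence

$$[z^j]\wedge[z^{j+1}]=(-1)^j(\nu)_j.\tag{2.3}$$

**Lemma 1.** *If $\Delta\notin\{-\alpha^2,-2\alpha^2,\dots,-(M-1)\alpha^2\}$, then $\Pi_m\wedge\Pi_n\neq0$ for all $m\neq n$.*

*Proof.* Suppose that a nonzero linear functional annihilates $\Pi_m$ and $\Pi_n$, and call $\mathcal L(Q)$ its value on $[Q]$. By (2.2), $\mathcal L$ vanishes on $P_mV+P_nV$. By Bézout's identity, this space consists of all multiples of $\gcd(P_m,P_n)$ of degree at most $2M$.

Let $A$ be a monic divisor of the gcd, of least degree $r$, whose multiples of degree at most $2M$ are all annihilated. Then $1\le r\le M-1$ and $A(0)\ne0$. By minimality, the pairing $\mathcal L(f_1f_2)$ is nondegenerate on polynomials modulo $A$.

For $\deg f<r$ we have $0=\mathcal L(\mathcal D(Af))=\mathcal L(\sigma A'f)$. So $A$ divides $\sigma A'$, and every root of $A$ is a root of $\sigma$. This forces $\alpha\ne0$ and $A=(z+g/\alpha)^r$.

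Now take $f=(z+g/\alpha)^{r-1}$. Nondegeneracy gives $\mathcal L(f)\neq0$, while

$$\mathcal Df\equiv-g\,(r+\Delta/\alpha^2)\,f \pmod A .$$

Since $\mathcal L(\mathcal Df)=0$, we conclude that $\Delta=-r\alpha^2$. ∎

## 3 Interconversion Currents Algebra

In the present variables the algebra of [4] is

$$[K,L_\pm]=\pm L_\pm,\qquad [L_+,L_-]=3K^2+(2\nu-1-2M)K-\nu M .$$

The operator $K(t)$ determines the other currents through

$$\mathcal J=\frac{\dot K}{2g},\qquad \mathcal T=\frac{H-\alpha K^2-\delta K}{2g}.$$

Eliminating $\mathcal T$ from the second-order equation for the imbalance gives

$$[H,[H,K]]=2\alpha^2K^3+3(\alpha\delta+2g^2)K^2+c_0K-\alpha(HK+KH)-\delta H-2g^2\nu M,\tag{3.1}$$

where $c_0=\delta^2+2g^2(2\nu-1-2M)$.

To find the matrix elements, consider the antisymmetric bilinear form on $V$

$$\Phi(Q,P)=\sum_{k=0}^M\frac{k}{\|z^k\|^2}\,[z^kQ]\wedge[z^kP].$$

By (2.2),

$$\Phi(Q,P_n)=[Q\,zP_n']\wedge\Pi_n,\qquad \Phi(P_m,P_n)=\langle P_m,KP_n\rangle\;\Pi_m\wedge\Pi_n.\tag{3.2}$$

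If $Q=(g+\alpha z)f$, then $Q\,zP_n'=\mathcal D(fP_n)-P_n\mathcal Df$. Therefore

$$\Phi\big((g+\alpha z)f,P_n\big)=\Pi_n\wedge[P_n\mathcal Df].\tag{3.3}$$

For $\deg f\le M-2$ we have $\mathcal Df\in V$, and (3.3) vanishes by (2.2). So $\Phi$ has rank at most two.

For $Q=\sum q_kz^k$ put

$$c(Q)=q_M,\qquad d(Q)=\sum_{k=0}^{M-1}(-\alpha/g)^{M-1-k}q_k .$$

The polynomials $(g+\alpha z)f$ with $\deg f\le M-2$ form the common kernel of $c$ and $d$. Hence $\Phi(Q,P)$ is a constant times $c(Q)d(P)-d(Q)c(P)$. By (2.3) the constant is

$$\Phi(z^M,z^{M-1})=\sum_{k=0}^M(-1)^{M-k}\binom Mk\,k\,(\nu+k)_{M-1}=M!,$$

because the sum is the $M$-th difference of a monic polynomial of degree $M$.

Write

$$d_m=d(P_m),\qquad R_m=1-\frac{\alpha d_m}{g}=\prod_{P_m(z_i)=0}\Big(1+\frac{\alpha z_i}{g}\Big).$$

For $\alpha=0$ the eigenvalue equation gives $d_m=(E_m-\delta M)/g$. Using (3.2), and then (3.3) with $f=z^{M-1}$, we obtain the following.

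**Proposition 1.** *For all parameters,*

$$\|P_m\|\,\|P_n\|\,(\Pi_m\wedge\Pi_n)\,K_{mn}=M!\,(d_n-d_m),\tag{3.4}$$

$$\Pi_n\wedge[z^{M+1}P_n]=M!\,R_n.\tag{3.5}$$

By Lemma 1, (3.4) gives every off-diagonal amplitude, except at no more than $M-1$ values of $\zeta$. There the amplitudes follow by continuity. The diagonal entries are $K_{nn}=\partial E_n/\partial\delta$.

## 4 Interconversion Currents Quantum Dynamics

### 4.1 The exact Fourier series

Assume $\Delta>0$. Let $I_+$ and $I_-$ be the positive and negative parts of the interval $\{z:g+\alpha z>0\}$. Define

$$w=|z|^{\nu-1}(1+\alpha z/g)^{\Delta/\alpha^2}e^{-gz/\alpha},$$

with $w=|z|^{\nu-1}e^{\delta z/g-z^2/2}$ when $\alpha=0$. Then $w\,\mathcal Df=(\sigma wf)'$, and $\sigma wf$ vanishes at the ends of $I_\pm$. So the functionals $\mathcal L_\pm(Q)=\int_{I_\pm}Qw\,dz$ depend only on $[Q]$, and

$$\mathcal L_-(Q)\mathcal L_+(P)-\mathcal L_+(Q)\mathcal L_-(P)=W\,[Q]\wedge[P].\tag{4.1}$$

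Taking $Q=1$ and $P=z$ shows that the constant $W$ is positive.

For each level set

$$h_m^\pm=\mathcal L_\pm(P_m^2),\qquad \lambda_m=\frac{h_m^+}{h_m^-},\qquad \varpi_m=g\left(\frac{\mathcal L_+(zP_m^2)}{h_m^+}-\frac{\mathcal L_-(zP_m^2)}{h_m^-}\right)>0 .$$

Equations (2.2), (3.5) and (4.1) give

$$\varpi_m=\frac{gW\,M!\,\|P_m\|^2R_m}{h_m^+h_m^-}.$$

In particular $R_m>0$. Applying (4.1) to $P_m^2$ and $P_n^2$ now turns (3.4) into

$$K_{mn}=\frac{\sqrt{\varpi_m\varpi_n}}{\sinh\big(\frac12\ln(\lambda_n/\lambda_m)\big)}\;\frac{d_n-d_m}{2g\sqrt{R_mR_n}}.\tag{4.2}$$

To compute $\lambda_m$ I use the following facts about strings [18,19]. Let $dS$ have a positive continuous density on $(0,Y)$, with $\int y(Y-y)\,dS<\infty$. The problem

$$-dv'=\varepsilon v\,dS,\qquad v(0)=v(Y)=0,$$

has simple eigenvalues $0<\varepsilon_1<\varepsilon_2<\cdots$ with $\sum1/\varepsilon_j<\infty$. Its $i$-th eigenfunction has $i-1$ interior zeros and satisfies

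$$\int v_i^2\,dS=-v_i'(0)\,v_i'(Y)\,\frac{Y}{\varepsilon_i}\prod_{j\ne i}\Big(1-\frac{\varepsilon_i}{\varepsilon_j}\Big).\tag{4.3}$$

By the Perron–Frobenius theorem, $P_M$ has positive coefficients and $P_0$ has alternating ones. Let $(P_*,E_*)$ be $(P_M,E_M)$ on $I_+$ and $(P_0,E_0)$ on $I_-$. Then $P_*$ has no zero on the closure of its interval. Starting from $z=0$, put

$$dy=P_*^2w\,|dz|,\qquad dS=\frac{|dz|}{|\sigma|P_*^2w}.$$

The density of $y(Y-y)\,dS$ with respect to $|dz|$ is bounded near a finite end, and is $O(z^{-2})$ at infinity. So the facts above apply.

On $I_\pm$,

$$(H-E_*)(P_*u)=\pm P_*\frac{d}{dy}\frac{du}{dS}.$$

Take $u=P_m/P_*$ with $P_m\neq P_*$, and put $\varepsilon=|E_m-E_*|$. Then $v=du/dS$ vanishes at both ends and satisfies $dv/dy=-\varepsilon u$. It is therefore an eigenfunction of the string, and $\int v^2dS=\varepsilon h_m^\pm$.

If $v$ is the $i$-th eigenfunction, Rolle's theorem gives $P_m$ at least $i$ zeros, so $i\le M$. The polynomial solutions thus account for exactly $\varepsilon_1,\dots,\varepsilon_M$. The remaining levels

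$$e_j^\pm=E_*\mp\varepsilon_j\qquad(j>M)$$

satisfy $e_j^+<E_0$ and $e_j^->E_M$.

The derivatives $d/dy$ and $d/dS$ are adjoint up to sign. So the form $\int(du/dS)^2dS$ on $L^2(dy)$, with no boundary condition, has spectrum $\{0,\varepsilon_1,\varepsilon_2,\dots\}$. Thus the $E_m$ and the $e_j^\pm$ make up the spectrum of (2.1) in $L^2(I_\pm,w)$, and all polynomials lie in its form domain. For $\alpha=0$, the $e_j^\pm$ correspond to the non-algebraic levels of the quasi-exactly solvable sextic oscillator [20].

Let

$$\chi(E)=\prod_{l=0}^M(E-E_l),\qquad G_\pm(E)=\prod_{j>M}\frac{E-e_j^\pm}{E_*-e_j^\pm}.$$

Equation (4.3) becomes

$$h_m^\pm=Y\,u(0)\,u(Y)\,\frac{\chi'(E_m)}{\chi'(E_*)}\,G_\pm(E_m),$$

which also holds when $P_m=P_*$. Here $u(0)=P_m(0)/P_*(0)$. The value $u(Y)$ is $1$ at an infinite end and $R_m/R_*$ at the end $-g/\alpha$. Dividing the two expressions gives

$$\lambda_m=\text{const}\cdot R_m^{-\operatorname{sgn}\alpha}\,\frac{G_+(E_m)}{G_-(E_m)}.$$

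Substitution in (4.2) proves the first main result.

**Theorem 1.** *Assume (1.3), and define*

$$\beta(E)=\frac12\sum_\pm\sum_{j>M}\frac1{|E-e_j^\pm|},\qquad B_{mn}=\int_{E_m}^{E_n}\beta(E)\,dE,\qquad \theta_{mn}=\frac{\operatorname{sgn}\alpha}2\ln\frac{R_m}{R_n}.$$

*For every $N$ and all $m\neq n$,*

$$K_{mn}=\sqrt{\varpi_m\varpi_n}\times
\begin{cases}
\dfrac{\sinh\theta_{mn}}{|\alpha|\,\sinh(\theta_{mn}+B_{mn})},&\alpha\ne0,\\[3mm]
\dfrac{E_n-E_m}{2g^2\sinh B_{mn}},&\alpha=0.
\end{cases}\tag{4.4}$$

The two lines have the shapes $\sinh(rx)/\sinh(ry)$ and $r/\sinh(ry)$ that occur in Fourier coefficients of elliptic functions. Here they involve no approximation.

### 4.2 Positivity of all the lines

At $\alpha=0$, (4.4) shows that $K_{mn}>0$ for all $m\ne n$. Follow a path from $\alpha=0$ inside the region (1.4), and suppose that some off-diagonal entry vanishes along it. At the first such point all entries of $K$ are nonnegative.

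For any pair $m\ne n$ with $K_{mn}=0$, equation (3.1) gives

$$0=2\alpha^2(K^3)_{mn}+3(\alpha\delta+2g^2)(K^2)_{mn}.$$

Keeping in $K^3$ only the terms that contain a diagonal entry, we get

$$0\ge\sum_{l\ne m,n}K_{ml}K_{ln}\Big[2\alpha^2(K_{mm}+K_{ll}+K_{nn})+3(\alpha\delta+2g^2)\Big].$$

Three diagonal entries of $K$ add up to at least the sum $0+1+2$ of its three lowest eigenvalues. So the bracket is positive by (1.4), and $K_{ml}K_{ln}=0$ for every $l$.

Join two levels by an edge when their amplitude is positive. We have shown that non-adjacent levels have no common neighbour. The graph is not complete, so it is disconnected. A component then spans a proper subspace invariant under both $H$ and $K$.

This is impossible. A subspace invariant under $K$ is spanned by Fock states, and $H$ connects all of them. Hence all the amplitudes stay positive.

Next, the gaps $E_m-E_0$, $m\ge1$, are rationally independent for almost all $(\alpha,\delta,g)$. Suppose that $\sum r_mE_m=0$ on a set of positive measure, with integers $r_m$ and $\sum r_m=0$. By analyticity the relation holds for all parameters with $g>0$. For $\alpha,\delta>0$, its coefficient of $g^2$ is

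$$\sum_{m<M}\frac{(r_{m+1}-r_m)\,\ell_m^2}{\delta+\alpha(2m+1)}=0.$$

The poles in $\delta$ are distinct, so all the $r_m$ are equal, and hence zero.

When the gaps are independent, Kronecker's theorem lets the phases in (1.2) come arbitrarily close to any prescribed alignment. This proves the second main result.

**Theorem 2.** *Under (1.4), $K_{mn}>0$ for all $m,n$. For every initial state $\sum\psi_m|E_m\rangle$,*

$$\sup_t\langle N_a(t)\rangle\le p+2\sum_{m,n}|\psi_m||\psi_n|K_{mn}.$$

*For almost all parameters in this region, equality holds for every initial state.*

For the all-atom state every $\psi_m$ is positive, and

$$\langle N_b(t)\rangle=4\sum_{m<n}\psi_m\psi_nK_{mn}\sin^2\frac{(E_n-E_m)t}2 .$$

No Bohr frequency is missing, and coinciding frequencies cannot cancel.

Condition (1.4) is sharp for $N=4$ and $N=5$. For $M=2$ and $x=2\alpha+\delta$ we have $\det(H-x)=x(\alpha x+2g^2)$. On the boundary of (1.4), $x$ is therefore a nonzero eigenvalue. Since $\det H=-2xg^2\ell_0^2$, the other two eigenvalues satisfy $EE'=-2g^2\ell_0^2$. Their amplitude is proportional to $2+EE'/(g^2\ell_0^2)$, so that line disappears.

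In the region (1.3), Theorem 2, Lemma 1 and (3.4) show that $d_n-d_m$ never vanishes for $m<n$. It is positive at $\alpha=0$, and hence throughout the region. Therefore

$$\theta_{mn}>0\qquad(m<n,\ \alpha\neq0).\tag{4.5}$$

### 4.3 Bounds for every $N$

Assume $\Delta>0$ and put

$$\Gamma^2=\max_{0\le\kappa\le2M+1}\big[(\delta+2\alpha\kappa)^2+4g^2(\nu+2\kappa)\big].$$

I show that

$$\varpi_m\le\Gamma,\qquad \beta(E)\ge\frac1{5\Gamma}\quad(E_0\le E\le E_M).\tag{4.6}$$

For a real polynomial $P$, let $\bar z$ be the mean of $z$ for the weight $P^2w$ on $I_\pm$. Put $\kappa=\mathcal L_\pm(zPP')/\mathcal L_\pm(P^2)$. Integrating $(zP^2w)'$ shows that the function

$$\varphi(z)=\frac{z(\delta-\alpha\nu-gz)}{g+\alpha z}$$

has mean $-(\nu+2\kappa)$. Since $\varphi''=-2g\Delta/(g+\alpha z)^3<0$, Jensen's inequality gives

$$g\bar z^2-(\delta+2\alpha\kappa)\bar z-g(\nu+2\kappa)\le0 .$$

For $0\le\kappa\le2M+1$, the roots of this quadratic have opposite signs and differ by at most $\Gamma/g$. For $P=P_m$, (2.2) gives $\kappa=K_{mm}$ on both intervals. This proves $\varpi_m\le\Gamma$.

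For the $j$-th orthogonal polynomial of $w$ on $I_\pm$ we have $\kappa=j$. Its mean $\bar z_j$ thus satisfies $|\bar z_j|\le\Gamma/g$ when $j\le2M+1$.

Compress $H$ in $L^2(I_\pm,w)$ to the polynomials of degree at most $2M+1$. In the monomial basis only the term $-g(M+1)z^{2M+2}$ has to be projected. With $D_k=\alpha k^2+\delta k$, the trace is therefore

$$\sum_{k=0}^{2M+1}D_k-g(M+1)\sum_{j=0}^{2M+1}\bar z_j .$$

We also have $\sum_mE_m=\sum_{k\le M}D_k$. The bounds $|D_k-D_l|\le|k-l|\Gamma$ and $2g\ell_k\le(M+1)\Gamma/2$ give $|E-D_k|\le3(M+1)\Gamma$ for $k\le 2M+1$. Ky Fan's principle, applied to the $2M+2$ extreme eigenvalues, now yields

$$\sum_{j=M+1}^{2M+1}|E-e_j^\pm|\le3(M+1)^2\Gamma+2(M+1)^2\Gamma .$$

By the Cauchy–Schwarz inequality, $\sum_j|E-e_j^\pm|^{-1}\ge1/(5\Gamma)$ for each sign. This completes the proof of (4.6).

### 4.4 The sharp decay of the lines

Take the mean-field scaling $\alpha=\alpha_0/M$ and $g=g_0/\sqrt M$, with $\alpha_0,g_0,\delta$ fixed and

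$$g_0^2+\alpha_0\delta>0.\tag{4.7}$$

Then $\Delta>0$ for large $M$, and $\Gamma$ is bounded.

The classical energy per pair is $\alpha_0k^2+\delta k+2g_0k\sqrt{1-k}\cos\phi$, where $k=K/M\in[0,1]$. Call its range $[e_{\min},e_{\max}]$. At energy $e$,

$$\dot k^2=F_e(k)=4g_0^2k^2(1-k)-(e-\alpha_0k^2-\delta k)^2 .$$

By (4.7), $F_e$ is either a cubic or a quartic whose roots have negative sum. It thus has at most three zeros in $[0,1]$, counted with multiplicity.

Call $e$ *regular* if $e_{\min}<e<e_{\max}$ and $e\ne0$. For such $e$, $F_e$ is negative at $0$ and beyond $1$, so it has exactly two simple zeros in $(0,1]$. The energy shell is then a single periodic orbit. If $e=0$ is an interior energy, it is the separatrix of the all-molecule state. In both cases the largest zero $k_+(e)$ is simple, and the imaginary time

$$t_*(e)=\int_{k_+(e)}^\infty\frac{dk}{\sqrt{-F_e(k)}}$$

is continuous in $e$.

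On a regular orbit write $k(t)=\sum_r\hat k_re^{ir\omega t}$, with the maximum at $t=0$. I use the correspondence principle near a regular Liouville torus, which follows from the semiclassical action-angle normal form [21–23]. It states that each regular $e$ is a limit of levels $E_m/M$. Along any such sequence, for fixed $r,s$ and suitable phases of the eigenvectors,

$$E_{m+r}-E_m\to r\omega,\qquad K_{m+r,m+s}/M\to\hat k_{r-s}.\tag{4.8}$$

This statement covers only levels a bounded number of steps apart. The exact formula (4.4) extends the control to all distances.

Below, $c$ and $C$ are positive constants independent of $M$, and $m<n$.

*Upper bound.* By (4.5), $\sinh\theta_{mn}/\sinh(\theta_{mn}+B_{mn})\le e^{-B_{mn}}$. For $\alpha=0$ use $(1-e^{-2B})^{-1}\le1+1/(2B)$ and (4.6). In both cases, for all levels,

$$K_{mn}\le CM\sqrt{\varpi_m\varpi_n}\,(1+E_n-E_m)\,e^{-B_{mn}}.\tag{4.9}$$

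*Lower bound.* The function $k(t)$ is even and decreases over a half period, so $\hat k_1>0$. On a compact set of regular energies, (4.8) then gives $K_{m,m+1}\ge cM$ and $c\le E_{m+1}-E_m\le C$.

Comparison with (4.9) and (4.6) gives $\varpi_m\ge c$ and $c\le B_{m,m+1}\le C$. If $\alpha_0\ne0$, (4.4) also gives $\theta_{m,m+1}\ge c$. Then $\theta_{mn}\ge c$, by additivity and (4.5).

Now use $\sinh\theta/\sinh(\theta+B)\ge(1-e^{-2\theta})e^{-B}$, or $1/(2\sinh B)\ge e^{-B}$ when $\alpha_0=0$. Whenever $E_m/M$ and $E_n/M$ both lie in the compact set, we obtain

$$c\,e^{-B_{mn}}\le K_{mn}/M\le C\,(1+E_n-E_m)\,e^{-B_{mn}}.\tag{4.10}$$

*The rate.* All the $e_j^\pm$ lie outside $[E_0,E_M]$, so

$$|\beta'(E)|\le\frac{\beta(E)}{\min(E-E_0,\;E_M-E)}.$$

The functions $e\mapsto\ln\beta(Me)$ are therefore uniformly Lipschitz on compact subsets of $(e_{\min},e_{\max})$, for large $M$. They are bounded at each regular energy, because $c\le B_{m,m+1}\le C$.

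Fix a regular $e$, and let $\beta_\infty$ be a subsequential limit of $\beta(Me)$. Then $B_{m,m+r}\to r\omega\beta_\infty$.

The product $K_{m,m+1}K_{m+1,m+2}\cdots K_{m+r-1,m+r}K_{m+r,m}$ does not depend on the phases of the eigenvectors, and it is positive by Theorem 2. So $\hat k_r\ge0$. Passing to the limit in (4.10) gives, for all $r\ge1$,

$$c\,e^{-r\omega\beta_\infty}\le\hat k_r\le C(1+r)\,e^{-r\omega\beta_\infty}.$$

It follows that $k(iy)=\hat k_0+2\sum_{r\ge1}\hat k_r\cosh(r\omega y)$ increases from $k_+(e)$ to $+\infty$ as $y$ runs over $[0,\beta_\infty)$. It satisfies $(dk/dy)^2=-F_e(k)$. Hence $\beta_\infty=t_*(e)$.

The uniform Lipschitz bound extends this convergence to $e=0$, when that is an interior energy, and makes it locally uniform. This proves the third main result.

**Theorem 3.** *Under (4.7), $\beta(Me)\to t_*(e)$ uniformly on compact subsets of $(e_{\min},e_{\max})$, separatrix included. The two-sided bound (4.10) holds on every compact set of regular energies. In particular, if $E_m/M\to e$ and $E_n/M\to e'$ with $e<e'$ regular, then*

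$$\lim_{M\to\infty}\frac1M\ln K_{mn}=-\int_e^{e'}t_*(x)\,dx .$$

The right side is Landau's exponent [14]. The two levels may lie on opposite sides of the separatrix.

## 5 Summary

The currents equations of [4] are solved by (1.2) and (3.4) for every $N$ and all parameters. The input is the set of stationary states, whose energies are still the roots of a polynomial of degree $M+1$.

In the region (1.4), the second-order equation itself forces every line to be present with a positive amplitude. For almost all such parameters, this gives the exact largest dissociation from any initial state.

In the region (1.3), the amplitudes take the hyperbolic form (4.4). Their decay is set by the non-polynomial levels of the differential operator (2.1), and its rate converges to the classical imaginary time. The hyperbolic form and the decay law are not claimed outside (1.3).
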